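\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On induced walls in graphs excluding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of large tree-width that excludes a fixed minor has an induced subgraph that is a large wall or the line graph of a large chordless wall [Aboulker, Adler, Kim, Sintiari and Trotignon, 2021].

We give a short proof that uses only the excluded grid theorem and Ramsey's theorem. The long edges of a grid minor are removed by a one-dimensional argument, applied once to the rows and once to the columns. The wall is then drawn with all its vertices of degree~3 facing the same way, so that the pigeonhole principle decides between the two outcomes.
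\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph is \emph{$H$-minor-free} if $H$ cannot be obtained from it by deletions and edge contractions, and it is \emph{chordless} if all its cycles are induced. Walls are subdivided hexagonal grids (see Section~\ref{sec:notation}). Our subject is the following theorem of Aboulker, Adler, Kim, Sintiari and Trotignon, who used it to bound the tree-width of even-hole-free graphs that exclude a minor.

\begin{theorem}[Induced grid theorem for minor-free graphs~\cite{AAKST}]
\label{thm:main}
For every graph $H$ and every integer $k\geq 2$ there is an integer $f_H(k)$ with the following property. If $G$ is $H$-minor-free and has tree-width at least $f_H(k)$, then some induced subgraph of $G$ is a $(k\times k)$-wall or the line graph of a chordless $(k\times k)$-wall.
\end{theorem}

\paragraph{Background.}
When $H$ is a grid, Theorem~\ref{thm:main} implies the excluded grid theorem of Robertson and Seymour~\cite{RS}. The proofs that we know all rely on that theorem, and so does ours. The task is to pass from a grid minor to an induced subgraph, and it has two halves.

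The first half is to control the unwanted edges between the branch sets of the grid minor. In~\cite{AAKST} this is done by quoting a theorem of Fomin, Golovach and Thilikos~\cite{FGT}, which rests on the structure theory of graph minors. Campbell et al.~\cite[Theorem~17]{Campbell} later found an elementary argument. They cut the grid into blocks. A block with no long edge gives an induced grid minor. If every block has a long edge, they build two crossing paths in each block, and assemble a clique minor from these crossings.

The second half is to extract the wall. In~\cite{AAKST} one first builds a \emph{stone wall}, a wall in which some vertices of degree~3 are replaced by triangles. A bipartite Ramsey argument with four colors follows. Two of the colors still mix vertices with triangles, and for these the wall is rerouted at each intersection. Later papers refer back to this argument, see~\cite[Corollary~1]{Korhonen}, \cite[Proposition~3.1]{ACV} and \cite[Observation~2.10]{Hajebi}. Combined with~\cite{Campbell}, it gives the simplest earlier proof of Theorem~\ref{thm:main} that we know.

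\paragraph{Our contributions.}
We simplify both halves.

For the first half, we observe that rows and columns can be treated independently (Lemma~\ref{lem:local}). By Ramsey's theorem, rows can be grouped into consecutive strips that contract either to a clique or to an induced path. The clique is excluded. The same holds for columns, and it remains to intersect the two families of strips. No crossing paths are needed, and no clique minor has to be routed.

For the second half, we use a drawing of the wall in the grid in which every vertex of degree~3 sends its edges up, down and to the right (Lemma~\ref{lem:draw}). So only one question matters at each vertex of the grid: can these three directions be joined without a triangle? The two answers correspond to the two outcomes of Theorem~\ref{thm:main}. Stone walls, mixed colors and rerouting disappear.

The price is quantitative. Our function $f_H$ involves a hypergraph Ramsey number, whereas~\cite{Campbell} loses only a linear factor in the first half.

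Several ingredients are borrowed. Coloring quadruples by the adjacency of two segments of a path goes back to Galvin, Rival and Sands~\cite{GRS}. Our local models are the grids without jumps of~\cite{Campbell}. Lemma~\ref{lem:fork} and its proof, which we give in full, are essentially those of the fork lemma of~\cite{AAKST}. The idea of coloring junctions by their type and selecting rows and columns also comes from~\cite{AAKST}. A drawing similar to ours is used for directed walls by Chudnovsky and Seymour~\cite[Section~5]{CS}.

\paragraph{Structure of the paper.}
Section~\ref{sec:notation} gives the definitions and the two theorems that we quote. Sections~\ref{sec:local} and~\ref{sec:walls} contain the two halves of the proof.

\section{Notation}
\label{sec:notation}

We write $[n]=\{1,\dots,n\}$. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and the induced subgraph $G[X]$ is connected. Two disjoint sets of vertices \emph{touch} if some edge joins them, and are \emph{anticomplete} otherwise. The subpath of a path $P$ between $x$ and $y$ is denoted by $xPy$. A \emph{leaf} of a graph is a vertex of degree~1.

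The \emph{grid} $\Gamma_n$ has vertex set $[n]\times[n]$, with $(i,j)$ adjacent to $(i',j')$ when $|i-i'|+|j-j'|=1$. The vertex $(i,j)$ lies in row $i$, counted from the top, and in column $j$, counted from the left.

For $k\geq 2$, let $B_k$ be the graph on $[k]\times[2k]$ with all the \emph{horizontal} edges $(i,j)(i,j+1)$, and with the \emph{vertical} edges $(i,j)(i+1,j)$ for which $i+j$ is even (see Figure~\ref{fig:wall}). Delete the two leaves of $B_k$, and then suppress the vertices that lie on no vertical edge. The result is the \emph{elementary $(k\times k)$-wall} of~\cite{AAKST}, and its subdivisions are the \emph{$(k\times k)$-walls}. In particular, every subdivision of $B_k$ has a $(k\times k)$-wall as a subgraph. All vertices of a wall have degree 2 or~3.

An \emph{$n$-model} in $G$ is a family $(A_v)_{v\in V(\Gamma_n)}$ of disjoint connected sets, called \emph{cells}, such that $A_u$ touches $A_v$ for every edge $uv$ of $\Gamma_n$. So $G$ has an $n$-model exactly when $\Gamma_n$ is a minor of $G$. The model is \emph{local} if $A_{(i,j)}$ and $A_{(i',j')}$ are anticomplete whenever $|i-i'|\geq 2$ or $|j-j'|\geq 2$.

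\begin{theorem}[Robertson and Seymour~\cite{RS}]
\label{thm:grid}
For every $n$ there is an integer $g(n)$ such that $\Gamma_n$ is a minor of every graph of tree-width at least $g(n)$.
\end{theorem}

\begin{theorem}[Ramsey~\cite{Ramsey}]
\label{thm:ramsey}
For every $m$ there is an integer $r(m)$ such that, whenever the $4$-element subsets of $[r(m)]$ are colored with two colors, some set of $m+1$ elements has all its $4$-element subsets of the same color.
\end{theorem}

\section{Local models in graphs excluding a minor}
\label{sec:local}

The following lemma is the only place where the excluded minor is used.

\begin{lemma}
\label{lem:local}
If a $K_m$-minor-free graph has an $r(m)$-model, then it has a local $m$-model.
\end{lemma}

\begin{proof}
For $a<b$ in $[r(m)]$, let $R(a,b)$ be the union of all cells in rows $a,\dots,b-1$. Color each quadruple $a<b<c<d$ according to whether $R(a,b)$ touches $R(c,d)$. Let $x_0<\dots<x_m$ be given by Theorem~\ref{thm:ramsey}, and put $R_i=R(x_{i-1},x_i)$ for $i\in[m]$.

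The sets $R_1,\dots,R_m$ are disjoint and connected, and consecutive ones touch. For $i'\geq i+2$, the color of $\{x_{i-1},x_i,x_{i'-1},x_{i'}\}$ tells whether $R_i$ touches $R_{i'}$. So either all these pairs touch or none does. The first case gives a $K_m$ minor. Hence $R_i$ and $R_{i'}$ are anticomplete whenever $|i-i'|\geq2$.

The same argument, applied to the columns of the original model, gives consecutive strips of columns $C_1,\dots,C_m$ such that $C_j$ and $C_{j'}$ are anticomplete whenever $|j-j'|\geq 2$. Each set $R_i\cap C_j$ is the union of a non-empty rectangle of cells, and these rectangles lie side by side in an $m\times m$ array. So the sets $R_i\cap C_j$ form an $m$-model, and it is local.
\end{proof}

\section{Induced walls in graphs with a local model}
\label{sec:walls}

In this section we prove three lemmas and deduce Theorem~\ref{thm:main}. The first lemma concerns the grid alone.

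\begin{lemma}
\label{lem:draw}
Let $k\geq 2$ and $s=2k\cdot 2^{4k}$, and color the vertices of $\Gamma_s$ with two colors. Then some subgraph of $\Gamma_s$ is a $(k\times k)$-wall whose vertices of degree~$3$ all have the same color, and all use the edges going up, down and to the right.
\end{lemma}

\begin{proof}
We first draw $B_k$ in $\Gamma_{2k}$, as in Figure~\ref{fig:wall}. Split $V(\Gamma_{2k})$ into the pairs $D_{i,j}=\{(2i-1,j),(2i,j)\}$. Place the vertex $(i,j)$ of $B_k$ at the lower vertex of $D_{i,j}$ if $i+j$ is even, and at the upper one otherwise. The ends of a vertical edge $(i,j)(i+1,j)$ are then placed at the adjacent vertices $(2i,j)$ and $(2i+1,j)$. Draw the horizontal edge from $(i,j)$ to $(i,j+1)$ as one step to the right, which reaches the unoccupied vertex of $D_{i,j+1}$, followed by the edge inside $D_{i,j+1}$. This gives a subdivision of $B_k$ in which no vertex of $B_k$ uses the edge to its left.

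Now consider the first $4k$ rows of $\Gamma_s$. On these rows a column has one of $2^{4k}$ color patterns, so some $2k$ columns have the same pattern. One color occurs at least $2k$ times in this pattern. So there are rows $a_1<\dots<a_{2k}$ and columns $b_1<\dots<b_{2k}$ such that all the vertices $(a_i,b_j)$ have the same color. Transfer the drawing to $\Gamma_s$ by sending each vertex $(i,j)$ of $\Gamma_{2k}$ to $(a_i,b_j)$, and each edge to a straight path. The resulting subdivision of $B_k$ contains the required wall.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
  \foreach \y in {-1.5,-3.5,-5.5}{
    \draw[very thick] (1,\y) -- (6,\y);
    \foreach \x in {1,...,6}{\fill (\x,\y) circle (4pt);}
  }
  \foreach \x in {1,3,5}{\draw[very thick] (\x,-1.5) -- (\x,-3.5);}
  \foreach \x in {2,4,6}{\draw[very thick] (\x,-3.5) -- (\x,-5.5);}
  \begin{scope}[xshift=9cm]
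    \foreach \t in {1,...,6}{
      \draw[gray!40] (1,-\t) -- (6,-\t);
      \draw[gray!40] (\t,-1) -- (\t,-6);
    }
    \draw[very thick] (1,-2) -| (2,-1) -| (3,-2) -| (4,-1) -| (5,-2) -| (6,-1);
    \draw[very thick] (1,-3) -| (2,-4) -| (3,-3) -| (4,-4) -| (5,-3) -| (6,-4);
    \draw[very thick] (1,-6) -| (2,-5) -| (3,-6) -| (4,-5) -| (5,-6) -| (6,-5);
    \foreach \x in {1,3,5}{
      \draw[very thick] (\x,-2) -- (\x,-3);
      \foreach \y in {-2,-3,-6}{\fill (\x,\y) circle (4pt);}
    }
    \foreach \x in {2,4,6}{
      \draw[very thick] (\x,-4) -- (\x,-5);
      \foreach \y in {-1,-4,-5}{\fill (\x,\y) circle (4pt);}
    }
  \end{scope}
\end{tikzpicture}
\caption{The graph $B_3$ and its drawing in $\Gamma_6$.}
\label{fig:wall}
\end{figure}

As in~\cite{AAKST}, a \emph{fork} is a subdivision of $K_{1,3}$, and a \emph{semi-fork} consists of a triangle and three disjoint paths of positive length, one starting at each of its vertices.

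\begin{lemma}
\label{lem:fork}
Any three leaves $a,b,c$ of a connected graph are the leaves of an induced fork or semi-fork.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path from $a$ to $b$. It avoids the leaf $c$. Let $Q$ be a shortest path from $c$ to a vertex $w$ with a neighbor in $P$. Then $Q$ is disjoint from $P$, and no other vertex of $Q$ has a neighbor in $P$. Let $x$ and $y$ be the first and the last neighbor of $w$ along $P$. Both are internal vertices of $P$, since $a$ and $b$ are leaves. If $x=y$, then $P$ and $Q$ induce a fork. Otherwise $w\neq c$, and $aPx$, $yPb$ and $Q$ induce a semi-fork if $xy$ is an edge, and a fork if it is not.
\end{proof}

Next, we cut a local model into pieces that meet only in leaves.

\begin{lemma}
\label{lem:pieces}
If $G$ has a local $(6s+1)$-model, then $G$ has connected induced subgraphs $G_v$, for $v\in V(\Gamma_s)$, and distinct vertices $p_e$, for $e\in E(\Gamma_s)$, such that:
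\begin{enumerate}[label=(\roman*)]
\item if $uv\in E(\Gamma_s)$, then $p_{uv}$ is the only common vertex of $G_u$ and $G_v$, and it is a leaf of both;
\item if $u,v$ are distinct and non-adjacent, then $G_u$ and $G_v$ are disjoint;
\item the union of the graphs $G_v$ is an induced subgraph of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v=(i,j)$ of $\Gamma_s$, let $X_v$ be the union of the $3\times3$ block of cells centered at $6v=(6i,6j)$. For an edge $e=uv$, let $Y_e$ be the union of the three cells with indices $6u+t(v-u)$, $t\in\{2,3,4\}$. All these sets are connected and disjoint. Since the model is local, the pairs that touch are exactly the pairs $X_v,Y_e$ in which $v$ is an end of $e$.

For $e=uv$, let $Q_e$ be a shortest path in $G[Y_e]$ from a vertex with a neighbor in $X_u$ to a vertex with a neighbor in $X_v$. This path is induced, only its first vertex has a neighbor in $X_u$, and only its last vertex has a neighbor in $X_v$. By locality its ends lie in the cells with $t=2$ and $t=4$, which are anticomplete. So $Q_e$ has an internal vertex $p_e$, which splits it into a half on the side of $u$ and a half on the side of $v$, both ending at $p_e$.

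Let $G_v$ be induced by $X_v$ and all the halves on the side of $v$. It is connected, and (i) and (ii) hold. An edge of $G$ between two of the vertices used lies within some $X_v$, or lies on some $Q_e$, or joins some $X_v$ to the end of some $Q_e$ on the side of $v$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
s=2k\cdot 2^{4k},\qquad m=\max\{6s+1,|V(H)|\},\qquad f_H(k)=g(r(m)).
\]
Let $G$ be $H$-minor-free, hence $K_m$-minor-free, with tree-width at least $f_H(k)$. By Theorem~\ref{thm:grid} and Lemma~\ref{lem:local}, $G$ has a local $m$-model, and therefore a local $(6s+1)$-model. Take the graphs $G_v$ and the vertices $p_e$ from Lemma~\ref{lem:pieces}.

Color a vertex $v$ of $\Gamma_s$ green if it has edges $e_1,e_2,e_3$ going up, down and to the right, and $G_v$ has an induced fork with leaves $p_{e_1},p_{e_2},p_{e_3}$. Color it red otherwise. Let $W$ be the wall given by Lemma~\ref{lem:draw}. For each $v\in V(W)$, choose an induced subgraph $T_v$ of $G_v$ whose leaves are the vertices $p_e$ with $e$ an edge of $W$ at $v$, as follows:
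\begin{itemize}
\item a shortest path, if $v$ has degree 2 in $W$;
\item a fork, if $v$ has degree 3 in $W$ and is green;
\item a semi-fork, if $v$ has degree 3 in $W$ and is red (it exists by Lemma~\ref{lem:fork}).
\end{itemize}
Note that $T_v$ contains no other vertex $p_e$, for this would be a further leaf.

Let $Z$ be the union of the graphs $T_v$. By (i) and (ii), they are glued at their leaves according to the edges of $W$. Moreover, $V(Z)\cap V(G_v)$ equals $V(T_v)$ if $v\in V(W)$, and is empty otherwise. So by (iii), $Z$ is an induced subgraph of $G$.

If no $T_v$ is a semi-fork, then $Z$ is a subdivision of $W$, and so a $(k\times k)$-wall.

Otherwise, all vertices of degree 3 in $W$ are red. Contracting the triangles of $Z$ then gives a subdivision $W'$ of $W$, whose vertices of degree~3 are exactly the contracted triangles. The edges of $W'$ are partitioned into paths with ends of degree~3 and internal vertices of degree~2. Subdivide one edge in each of these paths, and call the resulting $(k\times k)$-wall $W''$. Its line graph is $Z$: the three edges at a vertex of degree~3 restore the triangle, and a path whose length went from $\ell$ to $\ell+1$ restores the path of length $\ell$ between two triangles. Finally, no two vertices of degree~3 are adjacent in $W''$, so $W''$ is chordless.
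\end{proof}

The wall $Z$ of the first outcome is chordless too, because each edge $e$ of $W$ is subdivided at $p_e$. This gives a quick way to recover the application in~\cite{AAKST}. An \emph{even hole} is an induced cycle of even length.

\begin{corollary}[\cite{AAKST}]
Every $H$-minor-free graph with no even hole has tree-width less than $f_H(3)$, where $f_H$ is the function defined above.
\end{corollary}

\begin{proof}
A $(3\times3)$-wall has two vertices joined by three internally disjoint paths, and two of these paths form an even cycle. If the wall is chordless, this cycle is an even hole. Its edges also form an even hole of the line graph.
\end{proof}

\end{document}
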